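\documentclass[11pt,prd,onecolumn,nofootinbib,notitlepage]{revtex4}
\usepackage{amsfonts,amsmath}

\begin{document}

\title{Relative Locality as a source of gravity:\\
a generally covariant action for interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct an action for interacting particles with curved momentum
space in an arbitrary curved spacetime. It contains no background other
than the metric, allows any number of vertices and loops, and has a
conserved energy-momentum tensor. In Minkowski spacetime it is exactly
equivalent to Relative Locality, and for undeformed kinematics it gives
the point collisions of general relativity. For relativistic models of
massive particles with regular thresholds, such a theory exists if and
only if masses add at threshold. For the $\kappa$-Poincar\'e and Snyder
laws we give the action in closed form, massless particles included. In
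the $\kappa$-Poincar\'e case action at a distance of order $1/\kappa^2$
turns out to be unavoidable, and our action attains this order.
\end{abstract}
\maketitle

\section{Introduction}

In Relative Locality \cite{AFKS} momentum space is curved and momenta
combine nonlinearly. Translations then depend on momenta, and an
interaction that is local for a nearby observer appears spread out to a
distant one. The physical content of the framework thus lies in its
vertices. Since the proposed tests involve cosmological distances, and
since energetic particles gravitate, one would like to have these
vertices in general relativity.

Following the attempt \cite{KR}, Cianfrani, Kowalski-Glikman and Rosati
\cite{CKR} found a generally covariant action whose free particles move
on geodesics. It uses nonlocal position variables, and they asked whether
this nonlocality is an artifact. Their translations are infinitesimal and
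are tied to a given geodesic. Moreover, their vertex conditions involve
only the nonlocal variables, each measured from the start of its own
worldline. These conditions do not force the worldlines to meet, even
when momentum space is flat.

Later work has described single particles by a geometry on the cotangent
bundle \cite{Barcaroli,PR}, and has treated propagation in de Sitter and
Friedmann spacetimes \cite{FLRW,FF}. Vertices in curved spacetime were
obtained in \cite{Relancio,MR} from a line element on multi-particle
phase space, but, as noted in \cite{Relancio}, not from an action (see
also the review \cite{review}). The recent framework \cite{BB} applies to
general backgrounds, but does not derive a deformed conservation law at
vertices. To our knowledge, no existing formulation gives a variational
principle for interacting particles with both correct limits, or a
conserved source for the Einstein equations.

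There is a simple reason for the difficulty. A generally covariant action
that depends only on the metric is invariant, in Minkowski spacetime,
under ordinary translations. It therefore conserves an ordinary sum of
momenta, which seems to exclude a deformed conservation law.

In this paper we show that the two laws can be the same law in different
variables, and we use this to build the missing action. In
Sec.~\ref{action} we construct it and derive its two limits. In
Sec.~\ref{symm} we obtain its conserved energy-momentum tensor and the
finite transformations between observers. In Sec.~\ref{inter} we
determine which composition laws can be coupled to gravity, and we answer
the question of \cite{CKR}: nonlocality is not needed for free particles,
but it cannot be removed from the $\kappa$-Poincar\'e interactions. Three
technical arguments are given in the appendices.

Two of our tools are borrowed. The first is a change of multi-particle
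variables that undoes a deformed sum. This is a classical version of
Drinfeld's twist. It is familiar from Poisson--Lie geometry
\cite{Alekseev}, and was studied perturbatively for deformed kinematics
in \cite{CCR}; the related $\kappa$-Poincar\'e coassociator appears in
\cite{YZ}. Our version follows the comparison of hyperbolic and Euclidean
polygons in \cite{KMT}. The second is the use of Synge's world function
to refer distant momenta to a single point, as in Dixon's theory of
extended bodies \cite{Synge,Dixon}. What is new here is the coupling to
gravity and its consequences.

\section{Construction of the action}\label{action}

We use the signature $(+,-,-,-)$. The proper orthochronous Lorentz group
is $G$, and $H_m=\{q:q^2=m^2,\ q^0>0\}$. The deformation parameter is
$\ell=1/\kappa$, and $\ell=0$ means ordinary kinematics. Spacetimes are
smooth, oriented and time-oriented.

\subsection{Relative Locality in flat spacetime}

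We write a process as a finite sequence of ordered lists of particles.
Consecutive lists $w,w'$ are joined by a vertex $v$, at which some
particles, the participants, are replaced by others. The rest are
spectators. Any diagram without directed cycles can be written in this
way. We cut the worldlines of the spectators too, so that $v$ has a leg
$I$ for each entry of $w$, with $\epsilon_I=1$, and for each entry of
$w'$, with $\epsilon_I=-1$.

Let $Q_w$ be the product of the mass shells of the list $w$, and let
${\cal P}_w$ be its total momentum, formed with the deformed sum
$\oplus$. The action of \cite{AFKS}, with the constraints written in
terms of total momenta as in \cite{AAKRT}, is
\begin{equation}\label{flat}
S_{RL}=\sum_{\rm segments}\int d\tau
\left[x\cdot\dot p+N\big({\cal C}(p)-m^2\big)\right]
-\sum_v\zeta_v\cdot{\cal K}_v\,,\qquad
{\cal K}_v=\big({\cal P}_w-{\cal P}_{w'},\
{\bf p}_s-{\bf p}'_s\big)\,,
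\end{equation}
where $s$ runs over the spectators. We do not restrict the sign of $N$.
Let $Y_v\subset Q_w\times Q_{w'}$ be the manifold of those zeros of
${\cal K}_v$ at which its components have independent differentials. We
consider only momenta in $Y_v$. For $\ell=0$ this excludes just the
configurations in which all participants have the same velocity.

On each segment $p$ is constant and $x$ moves along
$\partial{\cal C}/\partial p$. Such a straight line is the same thing as
a covector $x\cdot dp$ on the mass shell. A state of the list $w$ is
therefore a covector $\vartheta=\sum_Ix_I\cdot dp_I\in T^*Q_w$. The
boundary equations
$\epsilon_Ix_I=\zeta_v\cdot\partial{\cal K}_v/\partial p_I$ imply
\begin{equation}\label{vertexflat}
(p,p')\in Y_v\,,\qquad(\vartheta-\vartheta')\big|_{TY_v}=0\,.
\end{equation}
Conversely, (\ref{vertexflat}) determines a unique $\zeta_v$, and with it
an endpoint on every line. Up to reparametrization, the solutions of
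(\ref{flat}) are thus the sequences of states obeying (\ref{vertexflat}).

We call the model \emph{relativistic} if $G$ acts on each $Q_w$, possibly
mixing the particles, so that ${\cal P}_w$ is a four-vector and each
$Y_v$ is invariant. For one particle we require that ${\cal P}$ identify
the shell with $H_m$; this fixes the meaning of $m$. Together with the
translations
\begin{equation}\label{transl}
\vartheta\mapsto\vartheta+b\cdot d{\cal P}_w\,,
\end{equation}
the group $G$ then gives the deformed Poincar\'e symmetry of
(\ref{vertexflat}).

The main examples have de Sitter momentum space of radius $1/\ell$, with
origin $O$ and geodesic distance $D$. We use normal coordinates
$p\in T_OdS$. Choose isometries $g_p$ with $g_pO=\exp_Op$, and define
$\exp_O(p\oplus p')=g_p\exp_Op'$. Taking $g_p$ in the subgroup
$AN\subset SO_0(1,4)$ gives the $\kappa$-Poincar\'e law. Taking the
transvection along $p$ gives the Snyder law \cite{geom}. In both cases a
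point of $Q_w$ is equivalent to a chain
\begin{equation}\label{chain}
X_0=O\,,\qquad X_j=g_{p_1}\cdots g_{p_j}O=\exp_OA_j\,,\qquad
{\cal P}_w=A_n\,,
\end{equation}
in which $X_j\ne X_{j-1}$ lies in the causal future of $X_{j-1}$, at
distance $m_j$. The stabilizer $G$ of $O$ acts on chains.

For the Snyder law this action is linear on each $p_j$, so all vertices
are invariant. For $\kappa$-Poincar\'e it is the action with
back-reaction of \cite{GM}. In that model we take the participants to be
adjacent in the list, so that the diagrams are planar. A vertex then
replaces a piece of the chain by another piece with the same ends, which
is a $G$-invariant condition. By associativity the spectators drop out of
the conservation law and their lines pass through unchanged. The
equations are then exactly those of \cite{AFKS}.

\subsection{Additive variables}

A \emph{twist} is a $G$-equivariant diffeomorphism
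\begin{equation}\label{twist}
F_w:Q_w\to H_{m_1}\times\dots\times H_{m_n}\,,\qquad p\mapsto q\,,
\qquad\sum_Iq_I={\cal P}_w(p)\,.
\end{equation}
Each $q_I$ may depend on all the momenta in the list. For $\ell=0$ we
take the identity. The relation
\begin{equation}\label{lift}
\sum_Ix_I\cdot dp_I=\sum_Iy_I\cdot dq_I
\end{equation}
extends $F_w$ to a canonical map $\Phi_w$ from $T^*Q_w$ onto the states
of $n$ ordinary particles, with momenta $q_I$ and worldlines through the
points $y_I$. It turns (\ref{transl}) into $y_I\mapsto y_I+b$, and the
action of $G$ into the linear one.

For the de Sitter models there is a closed formula. We cut the chain into
the triangles $O,X_{j-1},X_j$ and replace each by the Minkowski triangle
with the same sides.\footnote{If a list begins with two massless
particles, we omit on both sides of (\ref{twist}) the states in which
these two are collinear. Then $A_j$ is timelike for $j\ge2$.} For $j\ge2$
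put $M=|A_j|$, $a=|A_{j-1}|$ and
\begin{equation}\label{r}
r_j=\frac{s(M)\,s(a)}
{\Big[\prod_{\pm,\pm}s\big(\tfrac12(M\pm a\pm m_j)\big)\Big]^{1/2}}\,,
\qquad s(t)=\frac{\sinh\ell t}{\ell t}\,.
\end{equation}
Let $\Lambda_j$ be the boost in the plane of $A_{j-1}$ and $A_j$ that
multiplies by $r_j$ the part of $A_{j-1}$ orthogonal to $A_j$. It is the
identity if that part vanishes. We show in Appendix~\ref{appA} that
\begin{equation}\label{q}
q_1=\Lambda_n\cdots\Lambda_2A_1\,,\qquad
q_j=\Lambda_n\cdots\Lambda_{j+1}\,(A_j-\Lambda_jA_{j-1})\quad(j\ge2)
\end{equation}
is a twist, for every $\ell$ and all masses $m_j\ge0$. Expanding
(\ref{r}), and writing $(A\wedge B)u=A\,(B\cdot u)-B\,(A\cdot u)$, we
find
\begin{equation}\label{expand}
r_j=1+\frac{\ell^2}{6}A_{j-1}\cdot A_j+O(\ell^4)\,,\qquad
\Lambda_j=1+\frac{\ell^2}{6}A_{j-1}\wedge A_j+O(\ell^4)\,.
\end{equation}

A twist does not make the model trivial. It linearizes the total
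momentum, but the conditions $p_s=p'_s$ on the spectators become
nonlinear. We will see in Sec.~\ref{nonlocal} that for
$\kappa$-Poincar\'e no choice of variables avoids this.

\subsection{The action and equations of motion}

Consider any relativistic model with a twist, and any spacetime. To each
vertex we assign the following variables: a spacetime point $z$, a set of
incoming and outgoing momenta $p\in Y_v$, a number $\lambda_I$ for each
leg, and a four-vector $k$. Vectors are referred to a tetrad $e_a$ at
$z$. The momenta $p$ obey the deformed conservation law exactly.

Let $q_I(p)$ be their twists. Introduce weights $c_I=1$ for participants
and $c_I=\ell^2{\cal P}_w^2$ for spectators. The $q_I$ with $c_I>0$ are
never all parallel. For $\ell=0$ this holds by the definition of $Y_v$.
For $\ell\ne0$, note that if all $q_I$ were parallel, then
$d({\cal P}_w-{\cal P}_{w'})=\sum\epsilon_Idq_I$ would have rank three.
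So they are not all parallel, ${\cal P}_w$ is timelike, and all weights
are positive. We may therefore define $n$ as the unit timelike vector
along $\sum c_Iq_I$, and set
\begin{equation}\label{pi}
\pi_I=q_I+\lambda_I\,n+\epsilon_Ic_I\,k_I\,,\qquad
k_I=k-\frac{k\cdot n}{q_I\cdot n}\,q_I\,.
\end{equation}

A segment is described by a worldline $y^\mu(\tau)$ with momentum
$\Pi_\mu(\tau)$. We write the endpoint of the leg $I$ as
$y_I=\exp_z(\xi_I^ae_a)$. Our action is
\begin{equation}\label{S}
\boxed{\;S=\sum_{\rm segments}\int d\tau\left[\Pi_\mu\dot y^\mu
-\frac N2\big(g^{\mu\nu}\Pi_\mu\Pi_\nu-m^2\big)\right]-\sum_vV_v\,,
\qquad V_v=\sum_I\epsilon_I\,\pi_I\cdot\xi_I\;}
\end{equation}
and all its variables, including $z$ and $p$, are varied. We will see
that $\lambda_I$ puts the endpoints on the rest space of $n$ through $z$,
while $k$ fixes the position of $z$.

Let $g_{ab}(\xi)$ be the metric in normal coordinates at $z$. The domain
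of the action is specified by three conditions. First, $\exp_z$ is
nondegenerate at each $\xi_I$, and $g^{ab}(\xi_I)n_an_b>0$. Second, the
momenta $\Pi$ are future directed. Third, $k$ and the $\lambda_I$ of the
participants lie in a small $G$-invariant neighborhood of zero, chosen
below. By the first condition there is a smooth branch of the world
function $\sigma(z,y)$, half the squared geodesic interval, with
$\xi_{Ia}=-\nabla_a\sigma(z,y_I)$. Here and in
$\sigma_{ab}=\nabla_a\nabla_b\sigma$ the derivatives act on $z$. Both
$g_{ab}(\xi)$ and $\sigma_{ab}$ equal $\eta_{ab}+O(\xi^2)$ \cite{Synge}.

The bulk equations say that each segment is a geodesic, with
$\dot y=N\Pi$ and with $\Pi$ parallel and on shell. For a free particle
we thus recover the trajectories of \cite{CKR} from a local Lagrangian.
Varying the endpoints, the point $z$ (with a tetrad parallel at $z$), and
$(p,\lambda,k)$, we get
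\begin{align}
&\Pi_{I\mu}=\pi_{Ia}\,\frac{\partial\xi_I^a}{\partial y_I^\mu}\,,
\qquad\text{so that}\qquad g^{ab}(\xi_I)\,\pi_{Ia}\pi_{Ib}=m_I^2\,,
\label{E1}\\
&\sum_I\epsilon_I\,\sigma_{ab}(z,y_I)\,\pi_I^b=0\,,\label{E2}\\
&\sum_I\epsilon_I\,\xi_I\cdot\delta\pi_I=0\qquad
\text{for all variations of }(p,\lambda,k)\,.\label{E3}
\end{align}

To solve these equations we need one algebraic fact. The function
\begin{equation}\label{calE}
{\cal E}(p,\lambda,k)=\Big(\sum_I\epsilon_I\pi_I\,,\ \
\pi_I^2-m_I^2\Big)
\end{equation}
vanishes at $\lambda=k=0$, and \emph{its Jacobian with respect to
$(\lambda,k)$ is invertible there}. Indeed, let $(\lambda,k)$ be in the
kernel, and put $\delta\pi_I=\lambda_In+\epsilon_Ic_Ik_I$. Then
$q_I\cdot\delta\pi_I=0$ and $\sum\epsilon_I\delta\pi_I=0$. Since $k-k_I$
is parallel to $q_I$ and $k_I\cdot n=0$,
\begin{equation}\label{definite}
0=\sum_I\epsilon_I\,k\cdot\delta\pi_I
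=\sum_I\epsilon_I\,k_I\cdot\delta\pi_I=\sum_Ic_I\,k_I^2\,.
\end{equation}
The last form is negative definite in $k$, because each $k_I$ is
spacelike unless $k$ is a multiple of $q_I$. Hence $k=0$, and then
$\lambda_I=0$.

It follows that near $\lambda=k=0$ the function ${\cal E}$ has no other
zeros. It also follows that $(p,\lambda,k)\mapsto(\pi_I)$ is an immersion
there: at $\lambda=k=0$, $\delta\pi=0$ implies $\delta{\cal E}=0$, hence
$\delta\lambda=\delta k=0$, and so $\delta q=0$. We choose the
neighborhood in the domain of (\ref{S}) small enough for the uses of
these two facts below. Its size can be taken locally uniform in $p$
and~$\ell$.

\subsection{Limiting cases}\label{limits}

\emph{In Minkowski spacetime, and for every $\ell$, the maps $\Phi_w$
give a bijection between the solutions of (\ref{flat}) and those of
(\ref{S}), up to reparametrization.}

Here $\xi_I=y_I-z$, and (\ref{E1}), (\ref{E2}) say that ${\cal E}=0$. The
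future mass shell fixes each $\lambda_I$ as a continuous function of $k$
that vanishes at $k=0$. So all $\lambda_I$ are small, and we conclude
that $\lambda=k=0$ and $\Pi_I=q_I$. Since $\sum\epsilon_Idq_I=0$ on
$Y_v$, the variation of $p$ in (\ref{E3}) gives
$\sum\epsilon_I\,y_I\cdot dq_I=0$ on $TY_v$. By (\ref{lift}) this is
(\ref{vertexflat}). The rest of (\ref{E3}) reads
\begin{equation}\label{centre}
n\cdot\xi_I=0\,,\qquad\sum_Ic_I\,\xi_I\cdot(\delta k)_I=0
\quad\text{for all }\delta k\,,
\end{equation}
where $(\delta k)_I$ is defined as in (\ref{pi}). For a given $z$, the
first condition selects one endpoint on each line. A shift of $z$ by $b$
then changes $\xi_I$ by $-b_I$. The second condition is thus a linear
equation for $z$ whose matrix is the definite form (\ref{definite}), and
it has exactly one solution. So (\ref{centre}) puts no restriction on the
lines, and the claim follows.

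\emph{For $\ell=0$, and in every spacetime, the solutions of (\ref{S})
are the point collisions of general relativity.}

Now $n$ depends only on the participants. A spectator, with legs $s$ and
$s'$, contributes
$(q_s+\lambda_sn)\cdot\xi_s-(q_s+\lambda_{s'}n)\cdot\xi_{s'}$ to $V_v$.
Varying $\lambda_s$, $\lambda_{s'}$ and $q_s$, we find that $\xi_s$ and
$\xi_{s'}$ are orthogonal to $n$ and differ by a multiple of $q_s$. They
are therefore equal. A line of covectors in the timelike direction $n$
meets the future mass shell only once, so (\ref{E1}) gives
$\lambda_s=\lambda_{s'}$. The spectator continues along its geodesic, and
its two legs cancel in all remaining equations.

If there are $L_0$ participating legs, their variables $(p,\lambda,k)$
have $(3L_0-4)+L_0+4=4L_0$ components. The immersion above, for the
participants alone, is then a local diffeomorphism. Their $\delta\pi_I$
are arbitrary, and (\ref{E3}) gives $\xi_I=0$. Equations (\ref{E1}) and
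(\ref{E2}) reduce to ${\cal E}=0$, so that
\begin{equation}\label{GR}
y_I=z\,,\qquad\Pi_I=q_I\,,\qquad\sum_I\epsilon_I\Pi_I=0
\end{equation}
for the participants. Conversely, any collision (\ref{GR}) solves the
equations, provided the spectators cross the surface $n\cdot\xi=0$ within
the domain of the action. Notice that for a vertex without spectators the
derivation of (\ref{GR}) is valid for every $\ell$.

When both curvatures are present, we must check that the equations are
not overdetermined. In Appendix~\ref{appB} we prove that \emph{the
solutions of a vertex with $L$ legs form a $3L$-dimensional family,
immersed as a Lagrangian submanifold in the space of incoming and
outgoing geodesics}, just as for an ordinary collision. This holds near
any flat solution, for every $\ell$, if its size is small compared with
the scale of spacetime curvature. For the de Sitter models it also holds
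near any collision (\ref{GR}), at arbitrary spacetime curvature, if
$\ell$ is small. The corrections to general relativity are then
$O(\ell^2)$.

\section{Symmetries of the action}\label{symm}

The vectors $\pi_I$ depend equivariantly on $(p,k)$, and $Y_v$ is
invariant. A change of the tetrad at $z$ is therefore absorbed by a
deformed Lorentz transformation of $p$ and an ordinary one of $k$,
independently at each vertex. In this sense the deformed Lorentz symmetry
has become local. Everything else in (\ref{S}) is built from the metric,
so the action is invariant under diffeomorphisms.

\subsection{The energy-momentum tensor}

Define $T(h)=\int T^{\mu\nu}h_{\mu\nu}\sqrt{-g}\,d^4y=2\,\delta S$ for
$\delta g_{\mu\nu}=h_{\mu\nu}$. Let $\gamma_I(t)$, $0\le t\le1$, be the
geodesic from $z$ to $y_I$. Since $\sigma$ is a stationary value of
$\frac12\int g(\dot\gamma,\dot\gamma)dt$, we have
$\delta\sigma=\frac12\int h(\dot\gamma,\dot\gamma)dt$. Using also
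$\delta e_a^\mu=-\frac12h^\mu{}_\nu e^\nu_a$, we obtain
\begin{equation}\label{T}
T(h)=\sum_{\rm segments}\int d\tau\,N\,h(\Pi,\Pi)
+\sum_v\sum_I\epsilon_I\left[h_z(\pi_I,\xi_I)
+\pi_I^a\nabla_a\int_0^1dt\,h(\dot\gamma_I,\dot\gamma_I)\right].
\end{equation}
The first term is the usual one. The second is a stress supported on the
geodesics $\gamma_I$.

\emph{On every solution, in every spacetime and for every $\ell$,
$\nabla_\mu T^{\mu\nu}=0$ as a distribution.}

To see this, take $h_{\mu\nu}=\nabla_\mu\beta_\nu+\nabla_\nu\beta_\mu$,
where $\beta$ vanishes near the free ends of the external lines. On a
geodesic $Nh(\Pi,\Pi)=2\,d(\beta\cdot\Pi)/d\tau$, so the segments give
$2\sum_I\epsilon_I\,\beta(y_I)\cdot\Pi_I$ at each vertex. In the same way
$$
\int_0^1dt\,h(\dot\gamma_I,\dot\gamma_I)
=2\beta^\mu(y_I)\frac{\partial\sigma}{\partial y_I^\mu}
+2\beta^a(z)\nabla_a\sigma\,.
$$
We differentiate this with respect to $z$ and use (\ref{E1}). The bracket
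in (\ref{T}) becomes
\begin{equation}\label{bracket}
-2\,\beta(y_I)\cdot\Pi_I+2\,\beta^a(z)\,\sigma_{ab}\,\pi_I^b
+\big(\xi_I^a\pi_I^b-\pi_I^a\xi_I^b\big)\nabla_a\beta_b(z)\,.
\end{equation}
After summation with the signs $\epsilon_I$, the first term cancels the
contribution of the segments. The second vanishes by (\ref{E2}). The
third vanishes by (\ref{E3}), applied to an infinitesimal Lorentz
transformation of $(p,k)$. Hence $T(h)=0$, as claimed.

The integrability condition of the Einstein equations is thus satisfied,
and our particles can source gravity in the same perturbative sense as
ordinary point masses. If $\beta$ is a Killing vector, the bracket in
(\ref{T}) is zero, and (\ref{bracket}) shows that
$\sum_I\beta\cdot\Pi_I$ is the same before and after each vertex. For
example, energy and axial angular momentum are exactly conserved in the
Kerr spacetime.

\subsection{Observers}

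The geodesics $y(\tau)$ do not refer to any observer. Relative locality
appears in the coordinates $(x,p)$ that observers assign to them.

Let $o$ be an orthonormal frame at some point. Consider the surface
$\xi^0=0$ of its normal coordinates, in a region where it is spacelike
and each geodesic crosses it at most once. A geodesic is labeled by its
crossing point $\xi^i$ and the components $\Pi_i$ of its momentum there.
Let $D_o$ send it to the Minkowski line with the same mass and the same
data at time zero. This map is canonical, because on both sides the
symplectic form is $d\xi^i\wedge d\Pi_i$. The observer $o$ assigns to a
list of geodesics its image under $R_o=\Phi_w^{-1}\circ D_o$, which is a
state in $T^*Q_w$. Two descriptions are related by
\begin{equation}\label{obs}
U_{o'o}=R_{o'}R_o^{-1}\,,\qquad U_{o''o'}\,U_{o'o}=U_{o''o}\,,
\end{equation}
wherever both are defined.

These are finite canonical transformations of the multi-particle phase
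space, and they include boosts. They take the place of the infinitesimal
geodesic deviations of \cite{CKR}. In Minkowski spacetime
$D_{o'}D_o^{-1}$ is an ordinary Poincar\'e transformation, so $U_{o'o}$
is the deformed one. In particular, a translation is the momentum
dependent map (\ref{transl}).

At a vertex without spectators, (\ref{GR}) shows that every observer at
$z$ finds $\vartheta=\vartheta'=0$. All the lines pass through her
origin, and their momenta obey the deformed conservation law. This is
exact in any spacetime. With spectators, Appendix~\ref{appB} shows that
she finds the flat equations (\ref{vertexflat}) up to tidal corrections,
of relative order $\varepsilon^2$ for a system of size $\varepsilon$ in
curvature units.

\section{Interactions}\label{inter}

We now ask how much of our construction is forced. By a \emph{covariant
realization} of a relativistic model we mean a generally covariant theory
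of particles that move on geodesics between vertices, together with
canonical maps $\Phi_w$ from $T^*Q_w$ onto its states in Minkowski
spacetime. These maps must take the vertices (\ref{vertexflat}) onto
those of the theory, and each deformed Poincar\'e transformation to the
corresponding isometry. They need not have the form (\ref{lift}). We have
shown that (\ref{S}) is such a realization.

In any realization the two generators of translations have the same flow,
so they differ by a constant vector. This vector is Lorentz invariant and
therefore zero:
\begin{equation}\label{gen}
\Big(\sum_I\Pi_I\Big)\circ\Phi_w={\cal P}_w\,.
\end{equation}
Applied to one particle, (\ref{gen}) says that the geodesics carry the
masses $m_I$.

\subsection{Which composition laws can gravitate}\label{which}

In this subsection all masses are positive. We say that a list of $n$
particles has a \emph{regular threshold} if ${\cal P}_w$ is future
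timelike and the following holds on the set $\Sigma\subset Q_w$ where its
spatial part vanishes. The energy ${\cal P}^0_w$ has compact sublevel
sets and a single critical point. This point is nondegenerate, and
rotations act on its tangent space as on $n-1$ three-vectors. These are
qualitative properties of ordinary kinematics, where
$\sum_I(m_I^2+{\bf q}_I^2)^{1/2}$ is strictly convex on
$\sum_I{\bf q}_I=0$.

\emph{A relativistic model with regular thresholds has a covariant
realization if and only if, for every list,}
\begin{equation}\label{add}
\inf_{Q_w}|{\cal P}_w|=\sum_Im_I\,.
\end{equation}
\emph{In that case it has one of the form (\ref{S}).}

Necessity follows from (\ref{gen}), since the smallest invariant mass of
ordinary particles is the sum of their masses. It does not use
regularity. For sufficiency, we show in Appendix~\ref{appC} that
(\ref{add}) implies the existence of a twist, so that Sec.~\ref{action}
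applies.

A model leaves some freedom in the choice of translation generators. We
may replace ${\cal P}$ by $\varphi(|{\cal P}|)\,{\cal P}/|{\cal P}|$,
with $\varphi$ an increasing diffeomorphism of $(0,\infty)$, without
changing any $Y_v$. Gravity removes this freedom. For the de Sitter
models, with all masses allowed, (\ref{add}) becomes
$\varphi(m_1+m_2)=\varphi(m_1)+\varphi(m_2)$, so $\varphi$ is linear.
\emph{The gravitational mass must be proportional to the geodesic
distance in momentum space.} In \cite{AFKS} the identification of mass
with this distance is a postulate. In particular the embedding
coordinates, with mass $\ell^{-1}\sinh\ell m$, cannot be the source of
gravity.

There are also relativistic models that no $\varphi$ can rescue. Take
${\cal C}=p^2$ and $p\oplus p'=(1+\ell^2p\cdot p')(p+p')$, whose
two-particle threshold is $(m_1+m_2)(1+\ell^2m_1m_2)$. In units $\ell=1$
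the pairs of masses $(1,1)$, $(4,2)$, $(1,2)$, $(1,9)$ have the
thresholds $4$, $54$, $9$, $100$. Then (\ref{add}) would give
$\varphi(54)=2\varphi(1)+\varphi(2)=\varphi(100)$, which is impossible.

\subsection{Nonlocality}\label{nonlocal}

In the action (\ref{S}) a vertex acts on the spectators. We compute this
effect for $\kappa$-Poincar\'e in Minkowski spacetime. Let the vertex
replace the piece of the chain between $X_i$ and $X_j$. By (\ref{q}), the
momenta of the spectators that come later in the list do not change. For
the earlier ones only the factor $\Lambda_j\cdots\Lambda_{i+1}$ changes.
To leading order
$\sum_{l=i+1}^jA_{l-1}\wedge A_l=A_i\wedge A_j+\sum_{I<J}q_I\wedge q_J$,
where $I,J$ run over the participants. So (\ref{expand}) gives
\begin{equation}\label{kick}
q'_s-q_s=\frac{\ell^2}{6}\Big(\sum_{I<J}^{\rm out}q_I\wedge q_J
-\sum_{I<J}^{\rm in}q_I\wedge q_J\Big)\,q_s+O(\ell^4)\,.
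\end{equation}
This has the form of the coassociator of \cite{YZ}. It does not decrease
with distance, and one may hope that a better realization avoids it. It
cannot.

\emph{There is a $\kappa$-Poincar\'e process, with solutions of arbitrary
size, in which every covariant realization transfers to the spectators a
momentum of order at least $\ell^2$.}

Let $u(\theta)=(\cosh\theta,\sinh\theta,0,0)$. Fix $0<M_1<M_2<M_3$ and
put
$$
A_1=M_1u(0)\,,\qquad A_2=M_2u(\theta)\,,\qquad A_3=M_3u(-\theta)\,,
$$
with $\theta>0$ so small that $A_2-A_1$ and $A_3-A_2$ are future
timelike. For small $\ell$ these vectors define a chain (\ref{chain}).
Let the particle $(ij)$ have mass $m_{ij}=D(X_i,X_j)$, and consider the
one-loop process
\begin{equation}\label{triangle}
(03)\ \to\ (01)(13)\ \to\ (01)(12)(23)\ \to\ (02)(23)\,.
\end{equation}
It inserts $X_1$, inserts $X_2$, and removes $X_1$. At $\ell=0$ no vertex
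has parallel participants, so for small $\ell$ these momenta lie in the
manifolds $Y_v$.

To get a solution, take $\vartheta=0$ for the first two lists and
$\vartheta=\tau\,d\,[D(X_1,X_3)]$ for the third. The second vertex obeys
(\ref{vertexflat}) because $D(X_1,X_3)$ is constant on it. At the third
vertex, a tangent vector of $Y_v$ that leaves $X_2$ and $X_3$ fixed moves
$X_1$ orthogonally to the directions of $O$ and $X_2$. All four points
lie in a two-dimensional de Sitter subspace, so this motion is orthogonal
to the direction of $X_3$ as well. Hence $\vartheta$ annihilates it, and
equals on $TY_v$ the pull-back of a covector of the last list. The
parameter $\tau$ is the lifetime of the particle $(13)$, and it is
arbitrary.

Now define flat rapidities by
$m_{ij}^2=M_i^2+M_j^2-2M_iM_j\cosh\bar\theta_{ij}$. If $\theta_{ij}$ is
the rapidity between $A_i$ and $A_j$, then
$\sinh\bar\theta_{ij}=r\sinh\theta_{ij}$, where $r$ is the factor
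(\ref{r}) of the triangle $O,X_i,X_j$. By (\ref{expand}),
$\bar\theta_{ij}=\theta_{ij}+\frac{\ell^2}6M_iM_j\sinh\theta_{ij}
+O(\ell^4)$. Therefore
\begin{equation}\label{defect}
\Delta\equiv\bar\theta_{23}-\bar\theta_{13}-\bar\theta_{12}
=\frac{\ell^2}{6}\sinh\theta\,
\big[2M_2M_3\cosh\theta-M_1(M_2+M_3)\big]+O(\ell^4)\,,
\end{equation}
and the bracket is positive.

In an arbitrary realization, write the momenta of the four lists as
$$
P\,;\qquad\Pi_{01},\ \Pi_{13}\,;\qquad
\Pi_{01}+\delta_1,\ \Pi_{12},\ \Pi_{23}\,;\qquad
\Pi_{02},\ \Pi_{23}+\delta_2\,.
$$
Here $\delta_1$ and $\delta_2$ are the momenta given to the spectators.
By (\ref{gen}) each list sums to $P$. The masses then force $\Pi_{01}$
and $\Pi_{02}$ to have the rapidities $\bar\theta_{13}$ and
$\bar\theta_{23}$ with respect to $P$. By the triangle inequality in
velocity space, their relative rapidity is at least
$\bar\theta_{12}+\Delta$. Since
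$\Pi_{02}-\Pi_{01}=\Pi_{12}+\delta_1-\delta_2$,
$$
2M_1M_2\,\Delta\sinh\bar\theta_{12}\le m_{12}^2-(\Pi_{02}-\Pi_{01})^2
=(\delta_2-\delta_1)\cdot(\Pi_{12}+\Pi_{02}-\Pi_{01})\,.
$$
In the rest frame of $P$ each of the three momenta on the right has
Euclidean norm at most $\sqrt2M_3$. For small $\ell$ we conclude that, in
this norm,
\begin{equation}\label{bound}
\|\delta_1\|+\|\delta_2\|\ \ge\ \frac{M_1M_2\sinh\theta}{3M_3}\,\Delta\,,
\end{equation}
whatever the value of $\tau$. This proves the claim. In particular, no
covariant realization has vertices that involve only the participants.
Comparison with (\ref{kick}) shows that the order $\ell^2$ is sharp.

\section{Conclusions}

We have extended Relative Locality, with its interactions, to arbitrary
curved spacetimes. The action (\ref{S}) reproduces both the flat theory
and general relativistic collisions exactly. Its deformed Lorentz
symmetry is local, its observers are related by finite transformations,
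and its energy-momentum tensor is conserved. Among relativistic models of
massive particles with regular thresholds, it covers every one that has a
covariant realization at all.

The nonlocality noticed in \cite{CKR} turns out to have two sides. A free
particle does not need it. For $\kappa$-Poincar\'e interactions it is
real, because the process (\ref{triangle}) is allowed, while ordinary
local collisions of particles with the same masses cannot produce it. The
spectator problem of deformed kinematics thus becomes a statement about
gravity: momentum must flow to distant particles, and (\ref{T}) contains
the stress that carries it. On the phenomenological side, the vertices of
our de Sitter models have no correction linear in $\ell$ on the
gravitating worldlines, in any spacetime.

Some limitations should be kept in mind. The extension is not unique. The
twist, the weights, and the order given to causally unrelated vertices
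are choices on which the curved spacetime theory may depend. We have
proved the existence of curved solutions vertex by vertex and in two
regimes; closing a loop imposes further conditions, as it does for
ordinary collisions. Finally, we have not studied the nonlinear Einstein
equations with the source (\ref{T}), which face the usual problems of
point particles, or the consequences of (\ref{kick}) for causality.

\appendix

\section{The twist of the de Sitter models}\label{appA}

Set $\ell=1$ and consider one triangle. Write $A=A_{j-1}$, $B=A_j$,
$m=m_j$, and let $A=(E,{\bf A})$ in the rest frame of $B$. In the
embedding space $\mathbb R^{1,4}$,
$$
X_{j-1}=\big(s(a)E,\ s(a){\bf A},\ \cosh a\big)\,,\qquad
X_j=(\sinh M,\ {\bf 0},\ \cosh M)\,.
$$
The point $X_j$ follows $X_{j-1}$ at distance $m$ if and only if
$M\ge a+m$, $M>a$, and $\cosh m=\cosh M\cosh a-s(a)E\sinh M$. Given the
two inequalities and $E^2=a^2+{\bf A}^2$, the last equation is equivalent
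to
$$
s(a)^2{\bf A}^2
=\frac{[\cosh(M+a)-\cosh m]\,[\cosh(M-a)-\cosh m]}{\sinh^2M}
=\frac4{\sinh^2M}\prod_{\pm,\pm}\sinh\frac{M\pm a\pm m}2\,.
$$
In the same way, a vector $A'\in H_a$ satisfies $B-A'\in H_m$ if and only
if the same two inequalities hold and
$$
{\bf A}'^{\,2}=\frac4{M^2}\prod_{\pm,\pm}\frac{M\pm a\pm m}2\,.
$$
So ${\bf A}'=r_j{\bf A}$ defines a bijection between the de Sitter
triangles and the Minkowski triangles with the same $B$ and the same
sides. The factor $r_j$ is a positive analytic function of $M^2$, $a^2$
and $m^2$. The bijection and its inverse are therefore smooth, also at
collinear configurations.

For $a>0$ the boost taking $A$ to $A'$ is
$$
\Lambda_ju=u-\frac{(A+A')\cdot u}{a^2+A\cdot A'}\,(A+A')
+\frac{2\,A\cdot u}{a^2}\,A'\,,
$$
which is smooth. The case $a=0$ occurs only for $j=2$, where (\ref{q})
needs only $\Lambda_2A_1=r_2A_1$. Thus (\ref{q}) is smooth and
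equivariant, each $q_j$ lies in $H_{m_j}$, and the sum of the $q_j$
telescopes to $A_n$.

To invert the map, read off $A_n=\sum q_j$ and
$\Lambda_nA_{n-1}=A_n-q_n$. The triangle bijection gives $A_{n-1}$ and
hence $\Lambda_n$. Apply $\Lambda_n^{-1}$ to $q_1,\dots,q_{n-1}$ and
repeat, until $A_1$ is reached. Each step is smooth, so (\ref{q}) is a
diffeomorphism.

\section{Solutions in curved spacetime}\label{appB}

Let $d=\dim Y_v+L+4$ be the number of variables $(p,\lambda,k)$. With $z$
and the $\xi_I$ there are $4+4L+d$ unknowns. The mass shells in
(\ref{E1}), together with (\ref{E2}) and (\ref{E3}), are $L+4+d$
equations. Where they have full rank, the solutions form a manifold of
dimension $3L$. This is half the dimension of the space of $L$ geodesics
with momenta.

On solutions, $V_v$ is stationary with respect to $z,p,\lambda,k$ at
fixed $y_I$. Hence $dV_v=\sum\epsilon_I\Pi_I\cdot dy_I$, and
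$\sum\epsilon_I\,d\Pi_I\wedge dy_I=0$. It remains to check that the
equations have full rank and that the map to the geodesics is an
immersion. By the implicit function theorem both properties, and the
solutions themselves, persist locally under small smooth changes of the
equations. We therefore need to check them only in the two limits.

\emph{Small size.} In Minkowski spacetime the first $L+4$ equations are
${\cal E}=0$. They do not involve $\xi$ and have full rank in
$(\lambda,k)$. Equation (\ref{E3}) is linear in $\xi$ and has rank $d$,
because $(p,\lambda,k)\mapsto\pi$ is an immersion. So the system has full
rank. We saw in Sec.~\ref{limits} that the solution is a smooth function
of the lines, so the map to the lines is an immersion.

In a general spacetime, take normal coordinates at some point and write
them as $\varepsilon y$. After a rescaling of $N$, the action becomes
$\varepsilon$ times the action for the metric $g_{ab}(\varepsilon y)$,
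with unchanged momenta and unchanged $\ell$. This metric is smooth in
$\varepsilon$ and equals $\eta_{ab}+O(\varepsilon^2)$, with all its
derivatives, on bounded sets. Every flat solution thus continues to small
$\varepsilon$, with corrections $O(\varepsilon^2)$ in the rescaled
variables.

\emph{Small $\ell$.} At $\ell=0$ each spectator has seven equations: two
mass shells, and five equations from $\lambda_s,\lambda_{s'},q_s$. They
have full rank in the seven variables $n\cdot\xi_s$, $\xi_{s'}$,
$\lambda_s$, $\lambda_{s'}$, because the timelike direction $n$ is
transverse to the mass shell. On their common zero set, the other
equations are those of the vertex without spectators. The linearization
of these at $\xi_I=0$ is the flat one, since $g_{ab}$ and $\sigma_{ab}$
have no term linear in $\xi$. So the whole system has full rank.

Suppose that a variation of the solution leaves all the geodesics fixed.
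Then $\delta z$ is parallel to the momentum of every participant, so it
vanishes. The momenta of the participants, $n$, and the surface
$n\cdot\xi=0$ are then fixed. So are the data of the spectators, which
cross this surface transversally. This proves the immersion property.

Finally, in the de Sitter models the manifold $Y_v$, written in the
variables $q$, is cut out by independent equations that are smooth in
$\ell$. Its description by chains and by (\ref{r}) is even in $\ell$, and
so are the weights. The equations therefore change by $O(\ell^2)$, and
the same is true of the solutions.

\section{Existence of a twist}\label{appC}

Assume a regular threshold and (\ref{add}). Boosts move the spatial part
of ${\cal P}_w$ in all directions, so $\Sigma$ is a submanifold, and
$Q_w=G\times_{SO(3)}\Sigma$. Put $f={\cal P}_w^0-\sum m_I$ on $\Sigma$.
Its critical point is its minimum, is fixed by rotations, and has $f=0$
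by (\ref{add}).

We use the equivariant Morse lemma \cite{Wasserman}. It states that if a
smooth function is invariant under a compact group, then near a fixed
nondegenerate critical point there is an equivariant chart, with values
in the tangent space, in which the function is a constant plus its
quadratic part. Here the quadratic part is positive and invariant. After
an equivariant linear change we obtain a chart
$\rho\in(\mathbb R^3)^{n-1}$ in which $f=|\rho|^2$.

Choose a rotation invariant Riemannian metric on $\Sigma$ that is
Euclidean near $\rho=0$. The vector field $Z=2f\,\nabla f/|\nabla f|^2$
equals $\rho\cdot\partial_\rho$ there, so it is smooth everywhere. It
satisfies $Zf=2f$. Since the sublevel sets are compact, its flow $\phi_t$
is complete, and it carries every point to the minimum as $t\to-\infty$.
The formula $\rho(p)=e^t\rho(\phi_{-t}p)$, with $t$ large, does not
depend on $t$. It extends the chart to an equivariant diffeomorphism
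$\Sigma\to(\mathbb R^3)^{n-1}$ with $f=|\rho|^2$.

The same construction for ordinary kinematics gives a map $\rho_0$. Then
$\rho_0^{-1}\circ\rho$ is a rotation equivariant diffeomorphism between
the two sets of rest frame configurations, and it preserves the energy.
Its extension by $G$-equivariance is a twist.

\end{document}
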